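\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\prt}{par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\Dist}{\textnormal{\textsc{Dist}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Computing the Distinguishing Number is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distinguishing number of a graph is the least number of vertex labels needed to break all of its symmetries. Albertson and Collins asked in 1996 how hard it is to compute. Russell and Sundaram placed the decision problem in AM, and efficient algorithms exist for several graph classes, but the problem was not known to be NP-hard.

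We prove that for every fixed $d\ge2$ it is NP-hard to decide whether $d$ labels suffice. For two labels the problem is NP-complete already on bipartite graphs of maximum degree six. Hardness also holds for the distinguishing index, where edges are labeled. The reduction couples the symmetries of many small gadgets and conceals the coupling from every labeling. It has linear size, so under the Exponential Time Hypothesis exhaustive search is optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

A labeling of the vertices of a graph $G$ is \emph{distinguishing} if no automorphism other than the identity preserves it. The \emph{distinguishing number} $D(G)$ is the least number of labels in such a labeling. The concept goes back to Babai~\cite{Babai77} and to Albertson and Collins~\cite{AC}, and it is a standard measure of how difficult the symmetries of a graph are to break. Labeling edges in place of vertices gives the \emph{distinguishing index} $D'(G)$ of Kalinowski and Pil\'sniak~\cite{KP}. For permutation groups, the case of two labels is the classical question of whether some subset has a trivial setwise stabilizer~\cite{Gluck}.

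Albertson and Collins raised the problem of determining the computational complexity of the distinguishing number (see also~\cite{ACD}). Polynomial-time algorithms have since been found for forests~\cite{Cheng06}, planar graphs~\cite{ACD}, interval graphs~\cite{Cheng09} and, recently, all graphs identified by color refinement~\cite{Cheng25}. For general graphs, Russell and Sundaram~\cite{RS} showed that deciding $D(G)\le d$ lies in the class AM. It is therefore not coNP-hard unless the polynomial hierarchy collapses.

Much less is known about lower bounds. Deciding $D(G)=1$ is the complement of the graph automorphism problem GA, which asks whether a graph has a non-trivial automorphism and can be solved in quasi-polynomial time~\cite{Babai16}. If the labeling must also be a proper coloring, the problem is NP-hard for three or more labels~\cite{Cheng09}, as proper coloring itself is, while for two labels it is no harder than graph isomorphism~\cite{EHSS}. To our knowledge, neither the distinguishing number nor the distinguishing index was known to be NP-hard, even with the number of labels as part of the input.

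\head{Contribution.} We show that both problems are NP-hard as soon as two labels are available.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$, it is NP-hard to decide whether $D(G)\le d$, and it is NP-hard to decide whether $D'(G)\le d$. The two problems are NP-complete on connected bipartite graphs of maximum degree at most $d(d+1)$ and $d^2(d+1)+1$, respectively.
\end{theorem}

Automorphism groups of graphs of bounded degree can be computed in polynomial time~\cite{Luks}. Breaking the symmetries is thus hard even when all of them are known. The case $d=2$ also rules out a polynomial-time approximation with ratio below $3/2$, unless $\mathrm P=\mathrm{NP}$.

Our graphs have order linear in the size of the formula they encode. Hence the Exponential Time Hypothesis (ETH) excludes a running time of $2^{o(n)}$ on graphs with $n$ vertices. For comparison, testing all $d^n$ vertex labelings with the algorithm of~\cite{Babai16} takes time $2^{O(n)}$. We also obtain hardness for split graphs and for line graphs.

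For permutation groups the result contrasts with a theorem of Gluck~\cite{Gluck}, by which two labels suffice for every group of odd order. For $2$-groups three labels always suffice~\cite[Lemma~7.2]{BSS}. We show that it is NP-complete to decide whether two do, even if no orbit has more than eight points.

\head{Membership in NP.} Let $\Dist_d$ be the problem of deciding $D(G)\le d$ for an arbitrary graph $G$. Theorem~\ref{thm:main} does not assert that $\Dist_d$ lies in NP. We show that it does so exactly if $\mathrm{GA}\in\mathrm{coNP}$, which is open. If reductions may use randomness, no assumption is needed: our theorem and the upper bound of Russell and Sundaram together make $\Dist_d$ equivalent to SAT for every $d\ge2$ (Corollary~\ref{cor:np}).

\head{Techniques.} A reduction from satisfiability has to overcome two obstacles.
\begin{enumerate}
\item A labeling must be forced to choose which symmetries it breaks, and this choice must have consequences in distant parts of the graph.
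\item The vertices that transmit these consequences can be labeled too. In an ordinary gadget construction, they give the labeling enough room to break every symmetry without making any choice.
\end{enumerate}

Our use of couplings takes a cue from the characterization of individualization-refinement trees by Anders, Brachter and Schweitzer~\cite{ABS}. They use \emph{symmetry couplings}, which tie several orbits to common cycles so that fixing one point freezes all of these orbits. They then hide the couplings behind \emph{concealed edges}, which constrain the automorphisms but look uniform to color refinement. Our concealing resembles theirs, with the labeling in the role of color refinement.

For obstacle (1), we couple small groups along shared quotients of order two, one for each clause. We call the small groups \emph{switches}. A switch has three such quotients. A labeling can freeze the first two, or it can freeze the third, but it can never freeze all three.

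For obstacle (2), the gadgets of~\cite{ABS} are unsuitable, since a labeling could simply mark one of them. We use gadgets that have just one distinguishing labeling up to their internal symmetries. Any distinguishing labeling of the whole graph must then make all copies of the gadget look alike. This yields a general tool, which confines the labeling to a prescribed part of a graph.

\begin{theorem}\label{thm:conceal}
Fix $d\ge2$. Let $(X,\pi)$ be a connected colored graph with $c$ colors whose degrees lie between $2$ and $\Delta$, where $\Delta\ge3$. Let $S$ be a possibly empty union of color classes. In polynomial time one can construct connected bipartite uncolored graphs $G$ and $G'$ for which the following are equivalent.
\begin{enumerate}
\item Some labeling $S\to\{1,\dots,d\}$ is preserved by no non-trivial automorphism of $(X,\pi)$.
\item $D(G)\le d$.
\item $D'(G')\le d$.
\end{enumerate}
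Both graphs have order $O(c\,|E(X)|)$. Their maximum degrees are at most $d\Delta$ and $d^2\Delta+1$, respectively.
\end{theorem}

Several ingredients are classical. Transmitting a parity through pairs of vertices is the mechanism of Cai, F\"urer and Immerman~\cite{CFI}. Our realization of a group by a graph is a variant of the constructions of Frucht~\cite{Frucht} and Bouwer~\cite{Bouwer}. The pigeonhole arguments behind our concealed vertices and edges are familiar from work on distinguishing wreath products~\cite{Chan} and on edge labelings of complete bipartite graphs~\cite{FI}.

\section{Distinguishing Labelings}\label{sec:prelim}

We fix an integer $d\ge2$ for the rest of the paper, and constants in $O$-notation may depend on it. We write $[d]=\{1,\dots,d\}$. Permutations act on the left, and $\prt(\sigma)\in\Z_2$ is the parity of a permutation $\sigma$.

\head{Colored Graphs.} Graphs are finite, simple and undirected. A \emph{colored graph} $(X,\pi)$ carries a map $\pi\colon V(X)\to[c]$, and $\Aut(X,\pi)$ consists of the automorphisms of $X$ that preserve $\pi$. We use the word \emph{color} only for this given structure, and the word \emph{label} for what is chosen in order to break symmetries. Two distinct vertices are \emph{twins} if they have the same neighborhood. Exchanging two twins of an uncolored graph is an automorphism.

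\head{Labelings.} A \emph{$d$-labeling} of a set $W$ is any map $f\colon W\to[d]$. For a group $\Gamma\le\Sym(W)$, the \emph{stabilizer} of $f$ is $\Gamma_f=\{g\in\Gamma\mid f\circ g=f\}$. The labeling is \emph{distinguishing} for $\Gamma$ if $\Gamma_f$ is trivial. Thus $D(G)\le d$ means that $\Aut(G)$ has a distinguishing $d$-labeling of $V(G)$. Likewise, $D'(G)\le d$ means that some $d$-labeling of $E(G)$ is preserved only by the identity of $\Aut(G)$.

To verify labelings we use two results of Luks.

\begin{lemma}[\cite{Luks}]\label{lem:luks}
Generators for the following groups can be computed in polynomial time.
\begin{enumerate}
\item The automorphism group of a connected colored graph whose degree is bounded by a constant.
\item The stabilizer of a labeling in a permutation $2$-group given by generators.
\end{enumerate}
\end{lemma}

\head{Formulas.} A clause is a list of literals, possibly with repetitions. We call a CNF formula \emph{normalized} if it has at least two variables, every clause has length two or three, and every variable occurs exactly twice positively and exactly once negatively. The positive occurrences of a variable $x$ are denoted by $(x,1)$ and $(x,2)$, and the negative one by $(x,3)$. If $\Var$ is the set of variables, the clauses therefore partition $\Var\times[3]$. The next lemma is standard (cf.~\cite{Tovey}).

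\begin{lemma}\label{lem:sat}
A $3$-CNF formula with $s\ge1$ clauses can be transformed in polynomial time into an equisatisfiable normalized formula with $O(s)$ variables.
\end{lemma}
\begin{proof}
Repeat literals so that all clauses have length three. Then list every clause twice, so that every variable occurs at least twice. For a variable with $r$ occurrences, replace these occurrences by new variables $y_1,\dots,y_r$ and add the clauses $\neg y_i\vee y_{i+1}$, with indices modulo $r$. The added clauses hold exactly if all $y_i$ have the same value. Each $y_i$ occurs in them once positively and once negatively, and it has one further occurrence. If that occurrence is negative, exchange $y_i$ and $\neg y_i$ throughout the formula.
\end{proof}

By the sparsification lemma~\cite{IPZ}, ETH implies that satisfiability of $3$-CNF formulas with $s$ clauses cannot be decided in time $2^{o(s)}$.

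\section{Distinguishing Conditions for Coupled Groups}\label{sec:groups}

We first carry out the reduction for permutation groups, where couplings can be imposed without adding any points.

\head{Switches.} Let $Q=\Z_2\times\Z_2$ and $\Omega=Q\times[d]$. The four sets $\{q\}\times[d]$ are the \emph{blocks} of $\Omega$. The \emph{switch} is the transitive group $K=\Sym(d)\wr Q$ of all permutations
\[
k\colon (q,i)\mapsto(q+t,\sigma_q(i)),\qquad\text{where } t=(t_1,t_2)\in Q\text{ and }\sigma_q\in\Sym(d)\text{ for }q\in Q.
\]
For such an element we set
\[
\chi_1(k)=t_1,\qquad \chi_2(k)=t_2,\qquad \chi_3(k)=\sum_{q\in Q}\prt(\sigma_q).
\]
If $k'$ is given by $t'$ and $(\sigma'_q)_{q}$, then $k'k$ is given by $t+t'$ and $(\sigma'_{q+t}\sigma_q)_{q}$. Hence $\chi=(\chi_1,\chi_2,\chi_3)\colon K\to\Z_2^3$ is a homomorphism. It is surjective because $d\ge2$. We single out the subgroups
\[
P=\Z_2\times\Z_2\times\{0\}\qquad\text{and}\qquad N=\{0\}\times\{0\}\times\Z_2 .
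\]
Every labeling leaves one of them intact, and either one can be made the only survivor.

\begin{lemma}\label{lem:switch}
The $d$-labelings $f$ of $\Omega$ have the following properties.
\begin{enumerate}
\item If $f$ is injective on every block, then $\chi$ maps $K_f$ bijectively onto $P$.
\item If $f$ is not injective on some block, then $N\subseteq\chi(K_f)$.
\item There is an $f$ for which $\chi$ maps $K_f$ bijectively onto $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part 1, each map $f_q=f(q,\cdot)$ is a permutation of $[d]$. An element $k$ preserves $f$ exactly if $\sigma_q=f_{q+t}^{-1}f_q$ for all $q$. Thus $K_f$ contains exactly one element for each $t\in Q$. This element satisfies
\[
\chi_3(k)=\sum_{q\in Q}\prt(f_{q+t})+\sum_{q\in Q}\prt(f_q)=0,
\]
since the two sums have the same terms.

For Part 2, take two points with the same label in one block. Their transposition lies in $K_f$, and $\chi$ maps it to $(0,0,1)$.

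For Part 3, fix $q_0\in Q$ and set $f(q,i)=i$, with the single exception $f(q_0,2)=1$. The block of $q_0$ is the only one with a repeated label, so every element of $K_f$ has $t=0$. It follows that $K_f$ is generated by the transposition of $(q_0,1)$ and $(q_0,2)$.
\end{proof}

Table~\ref{tab:switch} shows the labelings from Parts 1 and 3 and the truth values they will represent.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
value & labels of the four blocks & stabilizer & zero on the stabilizer\\ \hline
false & $12\mid12\mid12\mid12$ & the four translations & $\chi_3$\\
true & $11\mid12\mid12\mid12$ & generated by a transposition & $\chi_1,\chi_2$
\end{tabular}
\caption{The two positions of a switch for $d=2$.}\label{tab:switch}
\end{table}

\head{Coupling the Switches.} Let $F$ be a normalized formula with variable set $\Var$. We take one switch for each variable and couple the quotients that belong to a common clause:
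\[
\Gamma(F)=\bigl\{(k_x)_{x\in\Var}\in K^{\Var}\bigm| \chi_j(k_x)=\chi_{j'}(k_{x'})\text{ whenever $(x,j)$ and $(x',j')$ lie in the same clause}\bigr\}.
\]
This is a subgroup of $K^\Var$, since the $\chi_j$ are homomorphisms. It acts faithfully on $\Var\times\Omega$ by $(x,\omega)\mapsto(x,k_x(\omega))$. A labeling $f$ of $\Var\times\Omega$ consists of one labeling $f_x$ of $\Omega$ for each variable $x$. An element $(k_x)_x$ preserves $f$ exactly if $k_x\in K_{f_x}$ for all $x$.

\begin{lemma}\label{lem:group}
The group $\Gamma(F)$ has a distinguishing $d$-labeling if and only if $F$ is satisfiable.
\end{lemma}
\begin{proof}
Given a satisfying assignment, choose $f_x$ as in Part 1 of Lemma~\ref{lem:switch} if $x$ is false, and as in Part 3 if $x$ is true. Let $(k_x)_x\in\Gamma(F)$ preserve $f$. For a false variable we have $\chi_3(k_x)=0$, and for a true variable we have $\chi_1(k_x)=\chi_2(k_x)=0$. In other words, $\chi_j(k_x)=0$ whenever the literal at occurrence $(x,j)$ is true. Every clause contains such an occurrence, so the coupling gives $\chi_j(k_x)=0$ for all occurrences. Since $\chi$ is injective on $K_{f_x}$, each $k_x$ is the identity.

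Conversely, let $f$ be a distinguishing $d$-labeling. Set $x$ to false if $f_x$ is injective on every block, and to true otherwise. Suppose that this assignment violates a clause $C$. For each variable $x$, let $u_x\in\Z_2^3$ have entry $1$ in position $j$ exactly if $(x,j)\in C$. If $x$ is false, its negative occurrence is not in $C$, so $u_x\in P$. If $x$ is true, its positive occurrences are not in $C$, so $u_x\in N$. In both cases Lemma~\ref{lem:switch} provides an element $k_x\in K_{f_x}$ with $\chi(k_x)=u_x$.

The value $\chi_j(k_x)$ is now $1$ for all occurrences in $C$ and $0$ for all other occurrences. Hence $(k_x)_x$ is a non-trivial element of $\Gamma(F)$ that preserves $f$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:groups}
It is NP-complete to decide whether a permutation $2$-group, given by generators, has a subset with trivial setwise stabilizer. This holds even if all orbits have size at most $8$.
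\end{corollary}
\begin{proof}
Subsets correspond to $2$-labelings, and membership in NP follows from Lemma~\ref{lem:luks}. For $d=2$, the switch has order $64$ and acts on $8$ points, so $\Gamma(F)$ is a group of the stated kind. By Lemmas~\ref{lem:sat} and~\ref{lem:group}, it remains to find generators for it. Recording the common value on each clause defines a homomorphism from $\Gamma(F)$ onto a power of $\Z_2$, with kernel $(\ker\chi)^\Var$. We may therefore take the elements of $\ker\chi$ in each single coordinate, together with one tuple for each clause $C$ that has $\chi_j(k_x)=1$ exactly for $(x,j)\in C$.
\end{proof}

\section{Graph Constructions}\label{sec:graphs}

We now turn $\Gamma(F)$ into a graph. After introducing the gadgets, we build a colored graph with automorphism group $\Gamma(F)$. We then conceal everything in it except the points of $\Var\times\Omega$.

\subsection{Gadgets}

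\head{Switch Gadget.} This gadget has automorphism group $K$. It has five \emph{gates}, which are the sets of left cosets of five non-trivial subgroups of $K$. For $j\in[3]$ let $H_j=\ker\chi_j$. Let $H_4$ be the stabilizer of a fixed point $\omega_0\in\Omega$, and let $H_5=K$.

To keep the degrees small, we reach each gate through a chain
\[
1=U_{j,0}<U_{j,1}<\dots<U_{j,\ell_j}=H_j
\]
in which all successive indices lie between $2$ and $d$. Such chains exist. Indeed, pass from $K$ to $\ker\chi_1$, then to $\ker\chi_1\cap\ker\chi_2=\Sym(d)^Q$, and then fix the points of $\Omega$ one at a time. Every step has index at most $d$. Intersecting this chain with $H_j$ does not increase any index, and we delete repeated terms.

Write $K\setminus\{1\}=\{s_1,\dots,s_r\}$, and note that $r\ge2$. The gadget consists of the following parts.
\begin{itemize}
\item For each $k\in K$ there is a path $(k,1),(k,2),\dots,(k,2r+5)$, called the \emph{spine} of $k$. The vertex $(k,i)$ has color $i$.
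\item For $k\in K$ and $i\in[r]$, a \emph{cross edge} joins $(k,i)$ to $(ks_i,r+i)$.
\item For $j\in[5]$ and $0\le\ell\le\ell_j$ there is a new color class. It has one \emph{coset vertex} $[j,\ell,kU_{j,\ell}]$ for each left coset of $U_{j,\ell}$ in $K$. For all $k\in K$, we join $(k,2r+j)$ to $[j,0,\{k\}]$, and for $\ell<\ell_j$ we join $[j,\ell,kU_{j,\ell}]$ to $[j,\ell+1,kU_{j,\ell+1}]$.
\end{itemize}
Gate $j$ is the color class of the vertices $[j,\ell_j,kH_j]$. The size of the gadget depends only on $d$.

\begin{lemma}\label{lem:gadget}
The switch gadget is connected, and its automorphisms are exactly the left multiplications by elements of $K$. All its degrees lie between $2$ and $d+1$, and gate vertices have degree at most $d$.
\end{lemma}
\begin{proof}
Cross edges join the spine of $1$ to all other spines, and every coset vertex is connected to a spine. Spine vertices have degree $2$ or $3$, and coset vertices with $\ell=0$ have degree $2$. A coset vertex with $\ell\ge1$ has between $2$ and $d$ neighbors on level $\ell-1$. It has one further neighbor unless it lies in a gate.

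Left multiplications preserve all colors and edges. Conversely, let $\varphi$ be an automorphism. Since $r\ge2$, the edges of the spines are exactly the edges between consecutive spine colors. Therefore $\varphi$ permutes the spines, say $\varphi(k,i)=(\alpha(k),i)$. The cross edges at the spine of $1$ give $\alpha(s_i)=\alpha(1)s_i$ for all $i$, so $\alpha$ is left multiplication by $\alpha(1)$. Every coset vertex is the only neighbor in its color class of some spine vertex or of some coset vertex on the previous level. By induction on the level, $\varphi$ agrees with this left multiplication everywhere.
\end{proof}

For $j\in[3]$, gate $j$ consists of the two cosets $a_{j,b}=\chi_j^{-1}(b)$ with $b\in\Z_2$. We identify gate $4$ with $\Omega$ via $kH_4\mapsto k(\omega_0)$. Gate $5$ is a single vertex, the \emph{anchor}.

\begin{fact}\label{fact:gates}
Left multiplication by $k$ maps $a_{j,b}$ to $a_{j,b+\chi_j(k)}$, acts on gate $4$ as the permutation $k$ of $\Omega$, and fixes the anchor.
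\end{fact}

\head{Concealed Vertices.} To conceal a vertex $v$ of an uncolored graph, we replace it by a set $B_v$ of $d$ pairwise twins, each with the former neighborhood of $v$. If two of them had the same label, exchanging them would preserve the labeling. This proves the following.

\begin{fact}\label{fact:vertex}
Every distinguishing $d$-labeling restricts to a bijection $B_v\to[d]$.
\end{fact}

\head{Concealed Edges.} To conceal an edge $uv$ of an uncolored graph, we replace it by a set $B_{uv}=B_{vu}$ of $d^2$ \emph{inner vertices}, each adjacent to exactly $u$ and $v$. Under an edge labeling $h$, the \emph{$(u,v)$-type} of $w\in B_{uv}$ is the pair $(h(uw),h(wv))$. Exchanging two inner vertices of the same type preserves $h$.

\begin{fact}\label{fact:edge}
Under every distinguishing $d$-labeling of the edges, each element of $[d]^2$ is the $(u,v)$-type of exactly one vertex in $B_{uv}$.
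\end{fact}

\subsection{A construction for colored graphs}

Let $F$ be a normalized formula with variables $\Var=\{x_1,\dots,x_m\}$. We assemble a colored graph $X(F)$ in three steps.

\head{Variables.} Take one copy of the switch gadget for each variable, using the same colors in all copies. We write $a^x_{j,b}$ for the vertex $a_{j,b}$ in the copy of $x$. The fourth gates of all copies form one color class $S(F)$, which we identify with $\Var\times\Omega$.

\head{Clauses.} For each occurrence $o=(x,j)$ and each $b\in\Z_2$, add a \emph{coupling vertex} $z_{o,b}$ adjacent to $a^x_{j,b}$. Whenever two occurrences $o$ and $o'$ are consecutive in a clause, join $z_{o,b}$ to $z_{o',b}$ for both values of $b$. All coupling vertices receive one new color.

\head{Backbone.} Add a path $p_1,\dots,p_m$ and join $p_i$ to the anchor of the copy of $x_i$. The vertex $p_1$ receives a new color, and $p_2,\dots,p_m$ share another new color. The backbone tells the variables apart without increasing the number of colors beyond a constant.

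Coupling vertices and backbone vertices have degree $2$ or $3$. Within the gadgets, only gate vertices gain a neighbor, and each gains at most one. With Lemma~\ref{lem:gadget} we obtain the following.

\begin{fact}\label{fact:size}
The graph $X(F)$ is connected and has $O(m)$ vertices and $O(1)$ colors. All its degrees lie between $2$ and $d+1$.
\end{fact}

\subsection{Concealing the construction}

In this subsection we prove Theorem~\ref{thm:conceal}. Let $(X,\pi)$, $S$, $c$ and $\Delta$ be as in its statement.

\head{Removing Colors.} We first pass to an uncolored graph $Y$. Replace every edge $uv$ of $X$ by a path $u,e_{u,v},e_{\{u,v\}},e_{v,u},v$ of length four. A \emph{tail} of length $i$ is a pendant path with $i$ new vertices. Attach a tail of length $1$ to $e_{\{u,v\}}$, a tail of length $\pi(u)+1$ to $e_{u,v}$, and a tail of length $\pi(v)+1$ to $e_{v,u}$.

The graph $Y$ is connected and has maximum degree at most $\Delta$. Since $|V(X)|\le|E(X)|$, it has $O(c\,|E(X)|)$ vertices and edges. It is bipartite, with all of $V(X)$ on one side.

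\begin{lemma}\label{lem:uncolor}
The graph $Y$ has no twins. Every automorphism of $Y$ preserves $V(X)$, and restriction to $V(X)$ is an isomorphism from $\Aut(Y)$ to $\Aut(X,\pi)$.
\end{lemma}
\begin{proof}
Twins of degree at least two would lie on a $4$-cycle, but every cycle of $Y$ has length at least $12$. The vertices of degree one are the ends of the tails, and no two of them have the same neighbor.

As $X$ has minimum degree at least two, repeatedly deleting vertices of degree one removes exactly the tails. An automorphism of $Y$ therefore preserves the subdivision of $X$ and the length of the tail at each of its vertices. The vertices without a tail are exactly those of $X$. Two of them are adjacent in $X$ exactly if they have distance four in $Y$. The color of $u\in V(X)$ is determined by the length of the tail at any neighbor of $u$. Hence the restriction lies in $\Aut(X,\pi)$. Conversely, each element of $\Aut(X,\pi)$ extends in exactly one way to the subdividing vertices and the tails.
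\end{proof}

In particular, every automorphism of $Y$ preserves $S$. Call a labeling $f\colon S\to[d]$ \emph{good} if the identity is the only automorphism of $Y$ that preserves it. By the lemma, Condition 1 of Theorem~\ref{thm:conceal} says that a good labeling exists.

\head{Concealing Vertices.} We obtain $G$ from $Y$ by concealing every vertex outside $S$. Formally, $V(G)$ is the disjoint union of sets $B_v$ for $v\in V(Y)$, where $B_v=\{v\}$ if $v\in S$ and $|B_v|=d$ otherwise. A vertex of $B_u$ is adjacent to a vertex of $B_v$ exactly if $uv\in E(Y)$.

\head{Concealing Edges.} We obtain $G'$ from $Y$ by concealing every edge and then attaching one pendant edge to every vertex of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:conceal}]
Both graphs are connected and computable in polynomial time. The graph $G$ inherits a bipartition from $Y$, and in $G'$ the set $V(Y)$ is one side of a bipartition. The bounds on orders and degrees follow from those for $Y$.

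\emph{Conditions 1 and 2 are equivalent.} Since $Y$ has no twins, two vertices of $G$ have the same neighborhood exactly if they lie in the same set $B_v$. Every automorphism of $G$ thus permutes these sets and induces an automorphism of $Y$.

Let $f$ be good. Extend it to $G$ by labeling each $B_v$ with $v\notin S$ bijectively with $[d]$. An automorphism of $G$ that preserves this labeling induces an automorphism of $Y$ that preserves $f$, hence the identity. It therefore maps each $B_v$ to itself. As the labels within $B_v$ are distinct, it fixes every vertex.

Now let $h$ be a distinguishing $d$-labeling of $G$. We show that $f=h|_S$ is good. Suppose $\varphi\in\Aut(Y)$ preserves $f$. For each $v\in V(Y)$ there is a label-preserving bijection $B_v\to B_{\varphi(v)}$. For $v\in S$ this holds because $\varphi$ preserves $f$. For $v\notin S$ we also have $\varphi(v)\notin S$, so it holds by Fact~\ref{fact:vertex}. These bijections together form an automorphism of $G$ that preserves $h$. This automorphism is the identity, and hence so is $\varphi$.

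\emph{Conditions 1 and 3 are equivalent.} In $G'$, the new ends of the pendant edges have degree $1$, the inner vertices have degree $2$, and the vertices of $Y$ have degree at least $d^2\ge4$. Two distinct vertices of $Y$ are adjacent in $Y$ exactly if they have a common neighbor in $G'$. Every automorphism of $G'$ thus restricts to an automorphism of $Y$.

Let $f$ be good. Give the pendant edge at $v\in S$ the label $f(v)$, and label each concealed edge so that all $d^2$ types occur. An automorphism of $G'$ that preserves this labeling restricts to an automorphism of $Y$ that preserves $f$. It therefore fixes $V(Y)$ pointwise. It then fixes the ends of the pendant edges and, since types are distinct, all inner vertices.

Finally, let $h$ be a distinguishing $d$-labeling of $E(G')$. Let $f(v)$ be the label of the pendant edge at $v\in S$, and suppose $\varphi\in\Aut(Y)$ preserves $f$. We extend $\varphi$ to $G'$. Map the pendant edge at $v$ to the pendant edge at $\varphi(v)$. Map the vertex of $B_{uv}$ with $(u,v)$-type $(a,b)$ to the vertex of $B_{\varphi(u)\varphi(v)}$ with $(\varphi(u),\varphi(v))$-type $(a,b)$. By Fact~\ref{fact:edge} this is a bijection between the two sets. It does not depend on the order of $u$ and $v$, because reversing the order reverses both types. The extension is an automorphism of $G'$ that preserves $h$, so $\varphi$ is the identity. Thus $f$ is good.
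\end{proof}

\subsection{Correctness}

It remains to check that $X(F)$ has the intended symmetries and to combine the pieces.

\begin{lemma}\label{lem:aut}
Restriction to $S(F)$ is an isomorphism from the automorphism group of the colored graph $X(F)$ to $\Gamma(F)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an automorphism. The backbone is a union of color classes and induces a path with one uniquely colored end. So $\varphi$ fixes all backbone vertices and hence all anchors. Deleting the backbone and the coupling vertices leaves the switch gadgets as connected components. Consequently $\varphi$ maps each gadget to itself. By Lemma~\ref{lem:gadget}, it acts on the gadget of $x$ as left multiplication by some $k_x\in K$. For $o=(x,j)$, the vertex $z_{o,b}$ is the only coupling vertex adjacent to $a^x_{j,b}$, so Fact~\ref{fact:gates} gives
\begin{equation}\label{eq:coupling}
\varphi(z_{o,b})=z_{o,\,b+\chi_j(k_x)}.
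\end{equation}
Thus $\varphi$ is determined by the tuple $(k_x)_x$.

Conversely, any tuple $(k_x)_x\in K^\Var$ defines a color-preserving permutation that fixes the backbone, acts on the gadgets by left multiplication, and satisfies~\eqref{eq:coupling}. It preserves all edges, except possibly those between coupling vertices. For consecutive occurrences $o=(x,j)$ and $o'=(x',j')$ in a clause, it maps $z_{o,b}z_{o',b}$ to an edge exactly if $\chi_j(k_x)=\chi_{j'}(k_{x'})$. So it is an automorphism exactly if $(k_x)_x\in\Gamma(F)$. By Fact~\ref{fact:gates}, its restriction to $S(F)$ is the given action of $(k_x)_x$ on $\Var\times\Omega$, and this action is faithful.
\end{proof}

The following statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:full}
Fix $d\ge2$. Deciding $D(G)\le d$ is NP-complete on connected bipartite graphs of maximum degree at most $d(d+1)$. Deciding $D'(G)\le d$ is NP-complete on connected bipartite graphs of maximum degree at most $d^2(d+1)+1$. Assuming ETH, neither problem can be solved in time $2^{o(n)}$ on graphs with $n$ vertices.
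\end{theorem}
\begin{proof}
For membership in NP, guess a labeling and test it using Lemma~\ref{lem:luks}. An edge labeling is first turned into a vertex coloring by subdividing every edge once and giving the original vertices a separate color.

For hardness, take a $3$-CNF formula with $s$ clauses and compute a normalized formula $F$ by Lemma~\ref{lem:sat}. By Fact~\ref{fact:size}, we may apply Theorem~\ref{thm:conceal} to $X(F)$ and $S(F)$ with $\Delta=d+1$. This gives connected bipartite graphs $G$ and $G'$ of order $O(s)$ that obey the stated degree bounds. By Lemma~\ref{lem:aut}, Condition 1 of Theorem~\ref{thm:conceal} holds exactly if $\Gamma(F)$ has a distinguishing $d$-labeling. Lemma~\ref{lem:group} now yields
\[
F\text{ is satisfiable}\iff D(G)\le d\iff D'(G')\le d .
\]
All steps take polynomial time. An algorithm with running time $2^{o(n)}$ for either problem would decide satisfiability of the original formula in time $2^{o(s)}$.
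\end{proof}

\begin{corollary}\label{cor:classes}
For every fixed $d\ge2$, the problem $\Dist_d$ is NP-hard on split graphs and on line graphs of bipartite graphs.
\end{corollary}
\begin{proof}
Let $G$ and $G'$ be the graphs from the preceding proof. Let $A$ be the side of $G$ that contains the sets $B_v$ with $v\in V(X(F))$. The union of these sets is invariant under $\Aut(G)$ and $G$ is connected, so $A$ is invariant too. Turn $A$ into a clique. In the resulting split graph, the vertices of $A$ have degree at least $|A|\ge|K|>d(d+1)$, while all others have degree at most $d(d+1)$. So $A$ is still invariant, and the automorphism group is unchanged.

By Whitney's theorem~\cite{Whitney}, for a connected graph with at least five vertices, the action on edges is an isomorphism from its automorphism group to that of its line graph. The line graph of $G'$ therefore has distinguishing number $D'(G')$.
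\end{proof}

\begin{corollary}\label{cor:np}
Fix $d\ge2$.
\begin{enumerate}
\item $\Dist_d$ and SAT are equivalent under bounded-error randomized polynomial-time many-one reductions.
\item $\Dist_d$ is NP-complete if and only if $\mathrm{GA}\in\mathrm{coNP}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The problem $\Dist_d$ lies in AM~\cite{RS}, which is the class of languages with a reduction of the stated kind to SAT (see~\cite{AB}). Together with Theorem~\ref{thm:full} this proves Part 1.

For Part 2, consider any non-empty colored graph. Add two adjacent vertices with two new colors, and join both to all other vertices. This does not change the automorphism group, and the result $(X,\pi)$ is connected with minimum degree at least two. By Lemma~\ref{lem:uncolor}, testing whether a labeling is distinguishing thus reduces to the complement of GA. Hence $\mathrm{GA}\in\mathrm{coNP}$ implies $\Dist_d\in\mathrm{NP}$. Conversely, applying Theorem~\ref{thm:conceal} to $(X,\pi)$ with $S=\emptyset$ reduces the complement of GA to $\Dist_d$. Hence $\Dist_d\in\mathrm{NP}$ implies $\mathrm{GA}\in\mathrm{coNP}$.
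\end{proof}

\section{Conclusion and Future Work}

Deciding whether $d$ labels can break all symmetries of a graph is NP-hard for every $d\ge2$, for vertex labels as well as for edge labels. This answers the complexity question of Albertson and Collins. The only remaining obstacle to NP-completeness on general graphs is the problem of certifying that a graph is asymmetric.

We do not know whether the degree bounds are optimal. For two labels, the connected graphs of maximum degree three that are not distinguishable have been classified~\cite{HIKST}, and degree six is hard. Degrees four and five remain open. Concealing a vertex of degree three together with its neighbors already produces degree six, so hardness in these cases would require a different gadget.

Our reduction separates $D(G)\le d$ from $D(G)\ge d+1$, and it gives no larger gap, because a concealed vertex hides nothing once an additional label is available. It would be interesting to know whether, given generators of the automorphism group, a distinguishing labeling with $D(G)+1$ labels can always be found in polynomial time.

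\end{document}
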